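# A lower bound on the neutralino abundance in mixed axion/neutralino cold dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical scans suggest that the axion/saxion/axino multiplet usually cannot cure a thermal overabundance of neutralinos. We prove an inequality which controls every solution of the coupled Boltzmann equations, for any number of decaying species and any initial abundances. Up to entropy released during nucleosynthesis, it reads $1/\Omega\le 1/\Omega_{\rm std}+1/\Omega_{\rm inj}$, where $\Omega_{\rm inj}$ is fixed by masses, widths and branching fractions. The coefficient of the first term is optimal, and that of the second is within 2% of optimal for late decays. We apply it to a bino in the supersymmetric KSVZ model, using leading-order widths. Models with $\Omega_{\rm std}h^2\ge0.16$ remain overabundant for any saxion amplitude, axino production rate and $s\to aa$ branching fraction, for $f_a$ up to the Planck scale, and for $2.1\,m_{\tilde g}\le m_s\le10^7m_{\widetilde Z_1}$. With the hypercharge anomaly $C_{aYY}=8/3$, the range extends down to $m_s=2.01\,m_{\widetilde Z_1}$. This closes both the heavy-saxion and the large-amplitude regions left open by earlier work.

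## 1. Introduction

Weak scale supersymmetry stabilizes the Higgs mass, and the Peccei-Quinn (PQ) mechanism explains the absence of strong CP violation. The theory which combines them, the PQMSSM, contains an axion $a$, a saxion $s$ and an axino $\tilde a$. If the lightest neutralino $\widetilde Z_1$ is stable, then dark matter is a mixture of axions and neutralinos. A bino-like neutralino typically freezes out far above the measured density $\Omega h^2=0.12$ [1]. One may hope that the entropy released in late saxion decays removes the excess.

Refs. [2, 3] treated axino decays semi-analytically. Baer, Lessa and Sreethawong (BLS) [4] then integrated the coupled Boltzmann equations with saxions and gravitinos included. In scans around two overabundant benchmarks, they found that $s\to\tilde g\tilde g$ decays undo the dilution wherever Big Bang nucleosynthesis (BBN) is respected. Later scans added $s\to aa$ and $s\to\tilde a\tilde a$, with the same outcome [5]. In the DFSZ model, an exception was found for a light saxion [6].

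Related results are known for a single field which dominates the universe. Its entropy release was computed in Ref. [7]. If it has mass $m_\phi$, decays at temperature $T_D$ and emits $b$ neutralinos per decay, it leaves a yield of order $bT_D/m_\phi$ [8, 9]. BLS used this estimate to explain their scans. For moduli, three-body decays are known to prevent $b$ from being very small [10, 11].

Several gaps remain.

- The PQ result rests on finite samples, and the single-field estimate does not cover co-domination or decays which overlap with freeze-out.
- BLS assume standard axino production rates, saxion decay dominated by gluons and gluinos, and a saxion amplitude $\theta_sf_a$ with $\theta_s\sim1$.
- They find successful dilution at very large $m_s$ and $f_a$, and set this region aside on theoretical grounds.
- They also find successful dilution for $\theta_s\gg1$ and $m_s<2m_{\tilde g}$.

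In Sec. 2 we state a lower bound on the neutralino abundance which holds for all initial abundances of the decaying species. We know of no earlier bound of this kind. In Sec. 3 we use it to remove the first and third assumptions of BLS, to weaken the second, and to close the heavy-saxion region for $f_a\le M_P$. Sec. 4 treats large $\theta_s$, and Sec. 5 concludes. The proofs for Sec. 2 are in the appendices. All numbers are evaluations of analytic formulae or are quoted from the literature.

## 2. A bound from the coupled Boltzmann equations

### 2.1 Boltzmann equations

Let $m$, $n$ and $\sigma(T)$ denote the neutralino mass, number density and $\langle\sigma v\rangle$. We write $x=m/T$, $Y=n/s$ and
$$\omega\equiv\Omega_{\widetilde Z_1}h^2=2.74\times10^8\,(m/{\rm GeV})\,Y .$$

Consider finitely many unstable species $j$, with masses $m_j$ and widths $\Gamma_j$. One decay of $j$ gives on average $\nu_j$ neutralinos and $N_{jk}$ particles of a lighter unstable species $k$. For any momentum distribution, the time-dilated decay rate per volume is
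$$D_j=\Gamma_j\Theta_j/m_j,\qquad \Theta_j\equiv\rho_j-3p_j\in[0,\,m_jn_j].$$
The equations are
$$\dot n+3Hn=\sigma(T)\,[n_{eq}^2(T)-n^2]+\sum_j\nu_jD_j, \tag{1}$$
$$\dot n_j+3Hn_j\ge-D_j+\sum_kN_{kj}D_k, \tag{2}$$
$$\dot\rho=-3H\Big(\rho+p_R(T)+\sum_jp_j\Big),\qquad \rho=\rho_R(T)+q,\qquad q=\sum_j\rho_j . \tag{3}$$

Here $\rho_R$ and $p_R$ refer to the thermal bath, and $n_{eq}$ is the Maxwell-Boltzmann density. The inequality in (2) allows any additional production from the bath. As in Ref. [4], the neutralinos are in kinetic equilibrium, and the energy they take from a decay is neglected. For non-relativistic species, (3) is equivalent to the entropy equation of Ref. [4].

The bath temperature need not decrease monotonically, so we use $\rho$ as the clock. Define
$$\rho_R(\bar T)=\rho,\qquad \bar H=\sqrt{\rho/3M_P^2},$$
with $M_P=2.435\times10^{18}$ GeV. Let $t_i$ be the time at which $\bar T=T_i\equiv m/10$, and $t_F$ the time at which $\bar T$ reaches a chosen $T_F<T_i$. We make four assumptions.

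- **A1.** The sound speed of the bath obeys $1/7\le c_s^2\le1/3$, as it does in the Standard Model plasma.
- **A2.** $H\ge\bar H$, and $H\le\lambda\bar H$ on $[t_i,t_F]$. The constant $\lambda\ge1$ allows for dark radiation.
- **A3.** On $[t_i,t_F]$, $\rho_j\le E_jn_j$ for some constants $E_j$.
- **A4.** At $t_i$, either $q\ge s(T_i)/\Lambda$, with $\Lambda$ defined below, or the neutralinos are in chemical equilibrium. When the first alternative fails, the bath is close to $m/10$, so this is the usual starting condition for freeze-out.

Nothing is assumed about the abundances $n_j(t_i)$. Thus $\theta_s$, the production rates and the re-heat temperature $T_R>T_i$ are all arbitrary.

The standard yield $Y_0(T)$ solves
$$\frac{dY_0}{ds}=\frac{\sigma}{3\bar H}\,(Y_0^2-Y_{eq}^2),\qquad Y_0(T_i)=Y_{eq}(T_i), \tag{4}$$
and its late-time limit is $Y_{\rm std}$. Put $\gamma=d\ln Y_0/d\ln s$. Let $\iota=1$ where $\gamma>1$, and $\iota=0$ elsewhere. Choose $\Lambda$ such that, for all $T\le T_i$,
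$$\Lambda\ge\frac1{3T}\Big[2(x+3)\frac{Y_{eq}^2}{Y_0^2}+\iota\Big],\qquad \Lambda\ge-\frac43\frac{d\ln\sigma}{dT}. \tag{5}$$

Each species is assigned the function
$$\varphi_j(\rho)=\int_{\rho_R(T_F)}^{\rho}\frac{d\rho'}{3\rho'\bar T'}\exp\Big[-\frac{2\Gamma_j}{3\lambda}\Big(\frac1{\bar H'}-\frac1{\bar H}\Big)\Big] \tag{6}$$
and any upper bound $J_j$ on it for $\bar T\le T_i$. Physically, $m_jJ_j$ bounds the entropy generated by one particle. Summing along decay chains gives the neutralino multiplicity and the entropy cost,
$$b_j=\nu_j+\sum_kN_{jk}b_k,\qquad C_j=m_jJ_j+\sum_kN_{jk}C_k .$$

**Theorem 1.** *Assume A1–A4 and $b_j>0$, and let*
$$z=\max_j\frac{C_j+\Lambda E_j}{b_j}. \tag{7}$$
*Then every solution of (1)–(3) satisfies*
$$\frac{n+\sum_jb_jn_j}{s(T_F)}\bigg|_{t_F}\ \ge\ \frac1{z+1/Y_0(T_F)} . \tag{8}$$

The proof is in Appendix A. It also shows that, if $g_*\le g_{\max}$ below $T_i$, one may take
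$$J_j=\frac{\sqrt{2\pi/3}}{T_j},\qquad T_j=\Big(\frac{90}{\pi^2g_{\max}}\Big)^{1/4}\sqrt{\Gamma_jM_P/\lambda}\,. \tag{9}$$

### 2.2 Present day abundance and BBN

We now set $T_F=3$ MeV. Let $\Delta$ be the final comoving entropy divided by $s(T_F)R^3(t_F)$, where $R$ is the scale factor. Our only input from BBN is $\Delta\le1.1$. For a dominating saxion, this is weaker than the condition $T_D\ge5$ MeV used in Ref. [4] (see Sec. 2.3), and weaker than the limit $T_{RH}>5.96$ MeV of Ref. [12].

Dropping the exponential in (6) gives a second choice of $J_j$, independent of $\Gamma_j$ and $\lambda$:
$$\varphi_j\le\frac4{3T_F}+\frac13\int_{T_F}^{T_i}\frac{d\ln g_*}{T}<480\ {\rm GeV}^{-1}. \tag{10}$$
Here we used that $g_*$ increases with $T$, exceeds 10.7 at 3 MeV, and is below 10.8, 20 and 110 at 10 MeV, 100 MeV and $T_i$ respectively.

**Corollary.** *Suppose also that $\sigma(T)$ is non-decreasing for $T\le T_i$, that $100\ {\rm GeV}\le m\le5$ TeV, and that $\omega_{\rm std}\ge0.12$. Then one may take $\Lambda=675/m$, and the abundance after all decays obeys*
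$$\frac1\omega\le\Delta\Big(\frac{1.002}{\omega_{\rm std}}+\frac1{\omega_{\rm inj}}\Big),\qquad \omega_{\rm inj}\equiv\frac{2.74\times10^8\,m/{\rm GeV}}{z}. \tag{11}$$

This is proved in Appendix B. The condition on $\sigma$ covers constant $s$-wave annihilation, the $p$-wave annihilation of a bino, and any sum of the two.

For thermal relics and condensates we take $E_j=m_j+3m$, which only ignores momenta above $30T_i$. Equations (10) and (11) then give a model-independent test. Without cascades between the species, lowering $\omega_{\rm std}\ge1.9$ to $0.12$ requires a species with
$$b_j<3\times10^{-7}\,m_j/m .$$
This holds in the KSVZ and DFSZ models alike, and with any number of moduli added.

### 2.3 Example: a single dominating field

If all $n_j$ vanish, the final yield is $Y_{\rm std}$. The coefficient of $1/Y_0$ in (8) therefore cannot be reduced.

To test the other term, let one non-relativistic species dominate, with constant $g_*$, $\lambda=1$ and $T_F\to0$. Take its decay to be late enough that thermal production, annihilation and the $\Lambda$ term are negligible. In conformal time, the comoving mass $M=qR^3$ obeys $M'=-\Gamma RM$, while $R''=M/6M_P^2$. In units $\Gamma=M_P=1$,
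$$R'''+RR''=0,\qquad R(0)=R'(0)=0 .$$

This is the Blasius equation. With the normalization $R'(\infty)=1$, its solution has $R''(0)=0.4696$ [13]. The initial comoving mass is $6R''(0)$. At late times $\rho R^4\to3$ and $RT\to T_j$, so the comoving entropy tends to $4/T_j$. Hence
$$Y=\tfrac32R''(0)\,\frac{b_jT_j}{m_j}=0.704\,\frac{b_jT_j}{m_j},$$
in agreement with the entropy release found in Ref. [7].

Theorem 1 gives the coefficient $\sqrt{3/2\pi}=0.691$. It is thus within 2% of the best possible value.

The same solution gives $\Delta=R'^{-3/2}$, evaluated where $R'/R^2=(T_F/T_j)^2$. For $T_j=5$ MeV and $T_F=3$ MeV, the tabulated Blasius function gives $\Delta\simeq1.07$.

## 3. Neutralino abundance in the PQMSSM

### 3.1 Saxion decays

We work in the KSVZ model, with PQ quarks much heavier than the saxion. The saxion multiplies the supersymmetric gauge kinetic terms. After rescaling the gauginos $\psi_a$, of mass $M_a$, its couplings are
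$${\cal L}=\sum_{a=3,Y}c_a\,s\Big(-\tfrac14F_a^2+\tfrac12M_a\bar\psi_a\psi_a\Big),\qquad c_3=\frac{\alpha_s}{2\pi f_a},\quad c_Y=\frac{C_{aYY}\,\alpha_Y}{2\pi f_a}. \tag{12}$$
We assume no further gaugino coupling from a saxion-dependent $F$-term.

For each group generator, the widths into vectors and gauginos are $c_a^2m_s^3/64\pi$ and $c_a^2M_a^2m_s\beta_a^3/16\pi$, where $\beta_a^2=1-4M_a^2/m_s^2$. Write $u=m_s/m$. In units of $\Gamma_{gg}=\alpha_s^2m_s^3/32\pi^3f_a^2$, the two-body sparticle widths are
$$r_{\tilde g\tilde g}=(1-\beta_3^2)\beta_3^3,\qquad r_{\tilde B\tilde B}=\frac12\Big(\frac{C_{aYY}\alpha_Y}{\alpha_s}\Big)^2\frac{\beta_Y^3}{u^2}. \tag{13}$$

BLS keep the first mode only. The second comes from the same superfield operator as $\tilde a\to\widetilde Z_i\gamma$, which they include using the widths of Ref. [3]. That reference adopts $C_{aYY}=8/3$. With this value, $\alpha_Y\ge0.0102$ and $\alpha_s\le0.108$ give
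$$r_{\tilde B\tilde B}\ge\frac{\beta_Y^3}{32u^2}.$$

Both ratios in (13) fall as $m_s^{-2}$, which is why BLS find dilution for very heavy saxions. The decay $s\to gg^*\to g\tilde g\tilde g$ has no such suppression. We take its rate from Eq. (18a) of Ref. [11], with a vector coupling and the factor $3/2$ for a Majorana octet:
$$r_{g\tilde g\tilde g}=\frac{\alpha_s}\pi\int_\epsilon^1\frac{dy}y\,(1-y)^3\,G(\epsilon/y),\qquad G(w)=\Big(1+\frac w2\Big)\sqrt{1-w},$$
where $\epsilon=4m_{\tilde g}^2/m_s^2$. Diagrams containing the $s\tilde g\tilde g$ vertex contribute at relative order $\alpha_s$ to $r_{\tilde g\tilde g}$.

Since $(1-y)^3$ and $G$ both lie in $[0,1]$, their product is at least their sum minus one. Also
$$\int_0^1\frac{1-(1-y)^3}{y}\,dy=\frac{11}6,\qquad\int_0^1\frac{1-G(w)}w\,dw=\frac53-\ln4 .$$
Therefore
$$r_{g\tilde g\tilde g}\ge\frac{\alpha_s}\pi\Big(\ln\frac{m_s^2}{m_{\tilde g}^2}-\frac72\Big). \tag{14}$$

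Let $r$ be the sum of these ratios, and let $K\Gamma_{gg}$ be the width into all other visible $R$-even states. Then
$$b_s\ge\frac{2r}{1+K+r}. \tag{15}$$

**Decays to axions.** Suppose a fraction $1-B$ of the saxions decays to $aa$. We count only the fraction $B$ in $\rho$, and place the rest, with its decay products, in a dark density $\rho_d$. With $\Theta_s$ referring to all saxions, energy conservation gives
$$\frac{d(\rho_dR^4)}{dt}=(1-B)HR^4\Theta_s,\qquad \frac{d(\rho R^4)}{dt}\ge BHR^4\Theta_s .$$
The inequality $B\rho_d\le(1-B)\rho$ holds before any saxions decay, and so it persists. Hence $\lambda=B^{-1/2}$, up to a correction of order 1% from thermal axions. The total width is at least $\Gamma_{gg}/B$, so $\Gamma_s/\lambda\ge\Gamma_{gg}$ for every $B$. Decays to axions thus weaken neither (9) for the saxion nor (15).

**Decays to axinos.** The mode $s\to\tilde a\tilde a$ can only increase $b_s$. Because $N_{s\tilde a}\le b_s$, it adds at most $m_{\tilde a}J_{\tilde a}$ to the saxion entry in (7).

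### 3.2 A uniform bound

**Theorem 2.** *Let the neutralino be a bino which satisfies the hypotheses of the Corollary, with $m_{\tilde g}\le7m$. Use the leading-order widths above, with $\alpha_s\ge0.04$ and $K\le1$. Let $f_a\le M_P$, and let the axino and gravitino be lighter than $10^6$ GeV and decay to MSSM states. Suppose that either*

1. *$2.1\,m_{\tilde g}\le m_s\le10^7m$, or*
2. *$C_{aYY}=8/3$ and $2.01\,m\le m_s\le10^7m$.*

*Then, for all initial abundances and all rates of $s\to aa$ and $s\to\tilde a\tilde a$,*
$$\omega\ \ge\ \frac1\Delta\,\frac{\omega_{\rm std}}{1.002+\omega_{\rm std}} . \tag{16}$$

The conditions on $m_{\tilde g}$ and $\alpha_s$ hold with unified gaugino masses and MSSM running.

*Proof.* By (11), it suffices to show that $1/\omega_{\rm inj}\le1$. Masses are in GeV. Equation (9) with $g_{\max}=110$, together with (10), gives
$$m_sJ_s\le\min\big(480\,m_s,\ 3.4\times10^{12}\,m_s^{-1/2}\big)\le1.8\times10^9 .$$
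The rounding in the second entry absorbs the thermal axion correction to $\lambda$. Also $\Lambda E_s=675(u+3)$, and $b_s\ge2r/(2+r)$. Table 1 lists the resulting bounds.

| Range of $m_s$ | $b_s\ge$ | $m_sJ_s+\Lambda E_s\le$ | Saxion entry in $1/\omega_{\rm inj}$ |
|---|---|---|---|
| $2.01m$ to $2.1m_{\tilde g}$ | $0.99\,\beta_Y^3/32u^2$ | $500\,m_s$ | $\le0.49$ |
| $2.1m_{\tilde g}$ to $7\times10^3m$ | $0.018$ | $500\,m_s$ | $\le0.71$ |
| $7\times10^3m$ to $10^6m$ | $0.12$ | $2.5\times10^9$ | $\le0.77$ |
| $10^6m$ to $10^7m$ | $0.22$, rising to $0.27$ | $3.4\times10^8+675(u+3)$ | $\le0.96$ |

*Table 1: Bounds on the saxion entry in (7). Only the first row requires $C_{aYY}=8/3$.*

In the first row $u\le14.7$. The function $\beta_Y^3/u^3$ has a single maximum, so it is enough to check the endpoints. They give 0.49 at $u=2.01$ and 0.20 at $u=14.7$.

In the second row, $r_{\tilde g\tilde g}\ge0.025$ up to $m_s=12m_{\tilde g}$, again by checking endpoints. Above that mass, (14) gives $r\ge0.0187$.

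The last two rows use (14) with $m_s/m_{\tilde g}\ge u/7$, and $m\ge100$. In the last row, the logarithmic derivative with respect to $u$ exceeds 0.6 for the third column and is below 0.1 for the second. The ratio is therefore largest at $u=10^7$.

The cascade through axinos adds at most $4.8\times10^8/(2.74\times10^{10})<0.02$ to any row. The axino and gravitino themselves have $b_j=1$ and $E_j\le\max(m_j,m_s)+3m$. By (10), their entries are below 0.3 whatever their lifetimes. Every entry is thus below 1. ∎

For $\Delta\le1.1$, the right side of (16) exceeds 0.12 whenever $\omega_{\rm std}\ge0.16$. Axions only add to the dark matter density, so all such models are excluded.

### 3.3 Benchmarks BM1 and BM2

Benchmark BM1 of Ref. [4] has $m=162.9$ GeV, $m_{\tilde g}=951$ GeV and $\omega_{\rm std}=1.9$. Benchmark BM2 has $m=436.3$ GeV and $\omega_{\rm std}=49.6$. With $\Delta\le1.1$, Theorem 2 gives
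$$\omega\ge0.59\quad({\rm BM1}),\qquad\omega\ge0.89\quad({\rm BM2}).$$
The mass range of the theorem extends beyond $m_s=10^9$ GeV, the upper end of the extended scan of BLS. None of their heavy-saxion solutions with $f_a\le M_P$ survives.

The bound is stronger over their main scan, $10^3\ {\rm GeV}\le m_s\le10^5$ GeV. There, (12) with $C_{aYY}=8/3$ gives $K<0.05$. Repeating the first two rows of Table 1 for BM1 yields $1/\omega_{\rm inj}\le0.06$, and so $\omega\ge1.7/\Delta$. This accounts for the floor near 1.9 seen in their scan, and extends it to arbitrary $\theta_s$ and $T_R$.

## 4. Large $\theta_s$ below the gluino threshold

BLS exhibit a diluted solution for BM1 with $m_s=1$ TeV and $\theta_sf_a=5\times10^{17}$ GeV. The gluino channel is closed, so they have $b_s=0$, and they find $\omega<0.1$ for $f_a\sim10^{12}$–$10^{13}$ GeV.

The bino channel, however, is open at this point, with $u=6.14$. For $C_{aYY}=8/3$ and $K\le1$, Eqs. (13) and (15) give $b_s\ge6.9\times10^{-4}$ and $\omega_{\rm inj}>60$. By (11),
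$$\omega\ge1.8/\Delta$$
for every $\theta_s$ and $f_a$. This solution is therefore excluded as well.

The first row of Table 1 also tolerates much larger $K$. This matters because loop-induced saxion couplings to Higgs bosons scale with the soft masses, and can compete with $s\to gg$ when $m_s<m_{\tilde g}$. Even for $K=4(m_{\tilde g}/m_s)^4$, the entry in that row stays below 0.6 for $m_s\ge2.5m$.

For $m_s<2m$ no sparticle can be emitted. Then $b_s=0$, and the dilution mechanism of Refs. [4, 6] is available. The lower limit $2.01m$ in Theorem 2 thus lies within 0.5% of the kinematic boundary.

For $C_{aYY}=0$, our argument leaves the interval $2m<m_s<2.1m_{\tilde g}$ open. Deciding it would require the loop-induced saxion couplings to electroweak gauginos.

## 5. Conclusions

We have shown that the coupled Boltzmann equations imply a lower bound on the neutralino abundance which does not depend on the initial abundances of the decaying species. The bound allows for continuous decays, cascades, relativistic relics, dark radiation, co-domination and a temperature-dependent $\langle\sigma v\rangle$. It is exact in the standard limit and within 2% of exact for a late-decaying dominant field.

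In the KSVZ model it turns the numerical finding of BLS into an analytic statement over a much larger region. No assumption on $\theta_s$, axino production or saxion decays within the axion multiplet is needed. For $C_{aYY}=8/3$, and under the other hypotheses of Theorem 2, a saxion lighter than $10^7m$ can rescue a bino with $\omega_{\rm std}\ge0.16$ only if $m_s<2.01\,m$.

Theorem 1 is an exact consequence of (1)–(3) and A1–A4. Theorem 2 also relies on leading-order widths, so QCD corrections will shift its constants. For the benchmarks, $\omega_{\rm inj}$ would have to fall by a factor of seven before the exclusion is lost. We have not treated $R$-parity violation, a stage of thermal inflation after $t_i$, or models with a standard underabundance.

## Appendix A. Proof of Theorem 1

We use the standard barrier argument for differential inequalities. The idea is to credit each undecayed particle with the neutralinos it will emit, less a charge for the entropy it will generate. A bar denotes evaluation at $\bar T$, and $\Theta=\sum_j\Theta_j$.

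### A.1 Preliminaries

Since $n_{eq}\propto TK_2(x)$,
$$\frac{d\ln n_{eq}}{d\ln T}=3+\frac{xK_1}{K_2}\in[x+\tfrac32,\ x+3].$$
By A1, $3\le d\ln s/d\ln T\le7$. Hence
$$\frac{d\ln Y_{eq}}{d\ln T}\ge x-\frac{11}2>0\qquad(T\le T_i). \tag{17}$$
It follows from (4) that $Y_0\ge Y_{eq}$ and $\gamma\ge0$.

For $T'\le\bar T$, A1 gives $s(T')\le\bar s\,(T'/\bar T)^3$. Therefore
$$q=\bar T\bar s-Ts(T)-\int_T^{\bar T}s\,dT'\ \ge\ \tfrac34\bar s\bar T\Big(1-\frac{T^4}{\bar T^4}\Big)\ \ge\ \tfrac34\bar s\,(\bar T-T). \tag{18}$$

Next, $dn_{eq}^2/d(T^4)\propto x^2K_2\,(3K_2+xK_1)$, and both factors decrease with $x$. So $n_{eq}^2$ is convex in $T^4$. Its tangent at $\bar T$, combined with (18), gives
$$n_{eq}^2(T)\ge\bar n_{eq}^2\,[1-2(\bar x+3)\eta],\qquad\eta\equiv\frac q{3\bar s\bar T}\le\frac13 . \tag{19}$$

In (6), substitute $1/\bar H'=1/\bar H+3\tau/2$:
$$\varphi_j=\int_0^{\tau_F}d\tau\,e^{-\Gamma_j\tau/\lambda}\,\frac{\bar H'}{\bar T'},\qquad\tau_F=\frac23\Big(\frac1{\bar H(T_F)}-\frac1{\bar H}\Big).$$
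The ratio $\bar H/\bar T$ increases with $\rho$, because $d\ln\rho_R/d\ln T\ge3$. Both the integrand and $\tau_F$ therefore increase with $\rho$, so $d\varphi_j/d\rho\ge0$.

Using $\bar H'\le2/3\tau$ and $g_*\le g_{\max}$, we have $\bar H'/\bar T'\le T_j^{-1}\sqrt{2\Gamma_j/3\lambda\tau}$. Integrating over all $\tau>0$ proves (9).

Differentiating (6) gives $3\rho\,d\varphi_j/d\rho+\Gamma_j\varphi_j/\lambda\bar H=1/\bar T$. By A2,
$$\Gamma_j\varphi_j+3H\rho\,\frac{d\varphi_j}{d\rho}\ge\frac H{\bar T}. \tag{20}$$

### A.2 The barrier

Evaluate $Y_0$, $\gamma$ and $\iota$ at $\bar T$, and set
$$n_0=\bar sY_0,\qquad\vartheta=\frac1{1+zY_0},\qquad\ell(\rho)=\vartheta n_0,$$
$$W_j(\rho)=b_j-\frac1z\Big[m_j\varphi_j(\rho)+\sum_kN_{jk}C_k\Big],\qquad F=n+\sum_jW_jn_j-\ell .$$
By (7),
$$b_j\ge W_j\ge b_j-C_j/z\ge\Lambda E_j/z .$$
Since $\ell\le\bar s/z$, A3 gives
$$F\ge n-(1-v)\,\ell,\qquad v\equiv\Lambda q/\bar s . \tag{21}$$
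The first condition in (5) can be written as
$$v\,n_0^2\ge\eta\,[\,2(\bar x+3)\bar n_{eq}^2+\iota\,n_0^2\,]. \tag{22}$$

We show that $F(t_i)\ge0$, and that $\dot F+3HF\ge0$ whenever $F\le0$.

**Initial value.** If $v\ge1$, then $F\ge0$ by (21). Otherwise $n=n_{eq}(T)$ by A4. At $t_i$ we have $n_0=\bar n_{eq}$, so (19) and (22) give $n\ge\sqrt{1-v}\;n_0\ge(1-v)\ell$. Again $F\ge0$.

**Decays.** From $W_k\ge b_k-C_k/z$,
$$\nu_j+\sum_kN_{jk}W_k-W_j\ge m_j\varphi_j/z .$$
Also $-\dot\rho\ge3H\rho$ and $m_jn_j\ge\Theta_j$. The terms of $\dot F+3HF$ which contain $D_j$ or $\dot W_j$ are thus at least
$$\sum_j\frac{\Theta_j}z\Big(\Gamma_j\varphi_j+3H\rho\,\frac{d\varphi_j}{d\rho}\Big)\ge\frac{H\Theta}{z\bar T}, \tag{23}$$
where we used (20). Extra production in (2) contributes non-negatively, since $W_j\ge0$.

**Expansion.** By A1, $p_R(\bar T)-p_R(T)\le q/3$. Equation (3) then gives $-\dot\rho\ge3H(\bar s\bar T-\Theta/3)$. Using $d\bar s/d\rho=1/\bar T$,
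$$\frac{d\ell}{d\rho}=\frac{\vartheta Y_0(1+\vartheta\gamma)}{\bar T}\ \le\ \frac1{z\bar T}+\iota\,\frac{\vartheta^2Y_0\gamma}{\bar T}.$$
To check the inequality, note that $z\vartheta Y_0=1-\vartheta$. For $\gamma\le1$ it follows from $(1-\vartheta)(1+\vartheta)\le1$, and for $\gamma>1$ from $1-\vartheta\le1$. Consequently
$$\dot\ell+3H\ell\le-3H\vartheta^2n_0\gamma+H\Theta\,\frac{d\ell}{d\rho}\le\frac{H\Theta}{z\bar T}-3H\vartheta^2n_0\gamma\,(1-\iota\eta),$$
where we used $\Theta\le q$. By (4), $3\bar Hn_0\gamma=\bar\sigma(n_0^2-\bar n_{eq}^2)$. Since $H\ge\bar H$,
$$\dot\ell+3H\ell\le\frac{H\Theta}{z\bar T}-{\cal A},\qquad{\cal A}\equiv\vartheta^2\bar\sigma\,(n_0^2-\bar n_{eq}^2)(1-\iota\eta)\ge0 . \tag{24}$$

**Annihilation.** Suppose $F\le0$. We claim that
$$\sigma(T)\,[n^2-n_{eq}^2(T)]\le{\cal A}. \tag{25}$$
This is immediate if $n\le n_{eq}(T)$. Otherwise (21) gives $0<n\le(1-v)\vartheta n_0$, so $v<1$. The second condition in (5), with (18), gives $\sigma(T)\le\bar\sigma e^v\le\bar\sigma/(1-v)$. Then
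$$\sigma(T)[n^2-n_{eq}^2(T)]\le\vartheta^2\bar\sigma\,[(1-v)n_0^2-n_{eq}^2(T)]\le\vartheta^2\bar\sigma\,[n_0^2-\bar n_{eq}^2-\iota\eta\,n_0^2]\le{\cal A}.$$
The middle step uses (19) and (22).

Combining (23), (24) and (25) gives $d(R^3F)/dt\ge0$ whenever $F\le0$. Hence $F$ never becomes negative. Evaluating $F\ge0$ at $t_F$ and using $W_j\le b_j$ proves (8). ∎

## Appendix B. Proof of the Corollary

At $x=30$ the bath has $g_{*s}>60$, so
$$Y_{eq}=\frac{45\,x^2K_2(x)}{2\pi^4g_{*s}}<8\times10^{-14}.$$
The hypotheses give $Y_0\ge Y_{\rm std}>8.7\times10^{-14}$. By (17),
$$Y_{eq}^2/Y_0^2\le e^{-1.63(x-30)}\qquad(x\ge30).$$
Thus $x(x+3)Y_{eq}^2/Y_0^2\le990$ for all $x\ge10$, and $Y_{eq}^2/Y_0^2\le0.2$ for $x\ge31$.

Fix $x>31$, and integrate (4) for $1/Y_0$ from $T$ to $m/31$. On this interval $\sigma(T')\ge\sigma(T)$ and $\bar H(T')\le\bar H(T)\,(s'/s)^{2/3}$. Using also $s'/s\ge(T'/T)^3$, we obtain
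$$\frac1{Y_0(T)}\ge0.8\int\frac{\sigma(T')\,ds'}{3\bar H(T')}\ge0.8\,\frac{\sigma s}{\bar H}\Big(\frac x{31}-1\Big). \tag{26}$$
Since $\gamma\le\sigma sY_0/3\bar H$, this gives $\gamma\le1$ for $x\ge44$. The first right-hand side in (5) is therefore at most $(1980+44)/3m<675/m$. The second is non-positive. So $\Lambda=675/m$ is admissible.

It remains to follow the evolution after $t_F$. Let ${\cal N}=(n+\sum_jb_jn_j)R^3$. Decays conserve ${\cal N}$, so (1) and (2) give $d(1/{\cal N})/dt\le\sigma/R^3$. After $t_F$ we have $\sigma\le\sigma(T_F)$. Because $\rho R^4$ does not decrease, $H\ge\bar H(T_F)\,(R_F/R)^2$, where $R_F=R(t_F)$. Integrating and using (8),
$$\frac{s(T_F)R_F^3}{{\cal N}(\infty)}\le z+\frac1{Y_0(T_F)}+\frac{\sigma s}{\bar H}\bigg|_{T_F}.$$
At $T_F$ we have $x>3.3\times10^4$, so by (26) the last term is below $0.002/Y_0(T_F)$. The left side equals $1/(\Delta\,Y_{\rm final})$, and $Y_0(T_F)\ge Y_{\rm std}$. This proves (11). ∎
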